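\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,parskip,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\wwtbp}{\hfill$\blacksquare$\par\medskip}

\title{On gateways in higher dimension and the spectral rigidity of projective spaces and flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The gateway of Miclo and Patie identifies a squared Bessel process, up to an arbitrarily short delay, with a reversible and isospectral Markov chain. We ask which Brownian motions can be made discrete in this exact sense. On a closed manifold this is always possible with a long delay, on the square torus it is possible with any delay, and on Euclidean space it is never possible. Our main result is that short delays are impossible on the hexagonal torus, on a dense set of flat tori of each even dimension, and on all projective spaces other than spheres. The reason is a rigidity principle: a normal homogeneous space with no infinitesimal isospectral deformation is locally determined by finitely many eigenvalues among all symmetric Markov semi-groups. As by-products, we obtain a sharp-order lower bound on the eigenvalue error of graphs approximating these spaces, and we show that finitely many eigenvalues determine their metrics within a $C^0$ neighbourhood.
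\end{abstract}

{\small\textbf{Keywords:} gateway, intertwining, reversible Markov chains, spectral rigidity, projective spaces, flat tori.

\textbf{MSC2020:} Primary: 60J35, 58J53. Secondary: 60J27, 31C25, 53C35.}

\tableofcontents

\section{Introduction}

Since Feller \cite{Feller}, diffusions have been reached from Markov chains by passing to a limit. Miclo and Patie \cite{MP} discovered that no limit is needed for squared Bessel and Laguerre processes. The Poisson kernel and its adjoint carry the diffusion to a reversible birth-death chain and back, and the round trip only costs a delay in time. The two generators are unitarily equivalent, and the delay can be as short as one wishes.

Such relations were developed into a general theory in \cite{MP2}. Further gateways were found for self-similar processes with jumps \cite{MPS} and for non-colliding systems \cite{Assiotis,KS}, each time from an explicit algebraic structure. For finite chains with an unrestricted delay, similarity is the only constraint \cite{Miclo2}. One may therefore suspect that the algebra is a mere convenience, and that every sufficiently regular diffusion has an exact discrete copy. The purpose of this paper is to test this on Brownian motions. We find that it is false, and that the answer can depend on the arithmetic of the space.

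We call \emph{symmetric semi-group} a semi-group of Markov kernels which is self-adjoint and strongly continuous on the $L^2$ space of its reference measure. Let $P$ and $Q$ be two of them, on $(M,\mu)$ and $(V,\fm)$. A \emph{gateway with warm-up time} $\tau>0$ is a pair of mutually adjoint Markov kernels, $\Lambda$ from $M$ to $V$ and $\Lambda^*$ from $V$ to $M$, such that
\begin{equation}\label{gate}
\forall\, t\geq0,\quad P_t\Lambda=\Lambda Q_t,\qquad \Lambda\Lambda^*=P_\tau,\qquad \Lambda^*\Lambda=Q_\tau .
\end{equation}
These are the properties established in \cite{MP}. The gateway is \emph{discrete} if $V$ is countable. Replacing $\Lambda$ by $P_s\Lambda$ adds $2s$ to the warm-up time, so it is natural to introduce
\[
\tau_c(P):=\inf\{\tau>0 : P\text{ has a discrete gateway with warm-up time }\tau\}\in[0,\infty].
\]

Below, a \emph{projective space} is $\RR\mathrm P^n$, $\mathbb C\mathrm P^n$ or $\mathbb H\mathrm P^n$ with $n\geq2$, or the Cayley plane, with its standard metric. A \emph{resonant torus} is a flat torus whose lattice of frequencies is, up to scaling, an even integral lattice of odd determinant. Examples are the hexagonal, $E_8$ and Leech tori. Resonant tori are dense among the flat tori of each even dimension $d$, because the Gram matrix may be any positive definite integer matrix congruent modulo $2$ to that of $d/2$ hexagonal lattices.

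\begin{theorem}\label{thm:gate}
Let $P_t=e^{t\Delta}$ be the heat semi-group of $M$.
\begin{enumerate}[1)]
\item If $M$ is a closed connected Riemannian manifold, then $\tau_c(P)<\infty$.
\item If $M$ is a product of circles, then $\tau_c(P)=0$.
\item If $M$ is a projective space or a resonant torus, then $\tau_c(P)>0$. More precisely, there is $\tau_0>0$ such that every symmetric semi-group linked to $P$ by a gateway with warm-up time $\tau<\tau_0$ is isomorphic to $P$.
\item If $M=\RR^d$, then $\tau_c(P)=\infty$. The same holds for the Ornstein--Uhlenbeck semi-group on $\RR^d$.
\end{enumerate}
In 1) and 2), the chains are irreducible and non-explosive.
\end{theorem}

Thus the square torus has exact discrete copies at all time scales, whereas the hexagonal torus does not. Item 4) shows that the Bessel and Laguerre gateways do not lift from the radial parts to the Gaussian processes themselves. A different obstruction, between the Ehrenfest and Ornstein--Uhlenbeck processes, appears in \cite{MP3}.

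Item 3) follows from a general rigidity theorem, which is our main result. Let $M=G/H$ be a normal homogeneous space: $G$ is a compact connected Lie group and the metric of $M$ comes from a bi-invariant metric on $G$. Let $\mu$ be the normalized volume and $A:=-\Delta$. Write $0=\lambda_0<\lambda_1\leq\cdots$ for the eigenvalues, $E_\lambda$ for the real eigenspaces, and $\cR_\kappa:=\bigoplus_{\lambda\leq\kappa}E_\lambda$.

We say that $M$ is \emph{infinitesimally rigid} if the following holds. Whenever $\cD$ is a real differential operator of order at most $2$, with smooth coefficients, such that
\begin{equation}\label{IR}
\cD1=0\qquad\text{and}\qquad \mu(g\,\cD f)=0\quad\text{for all $\lambda$ and all }f,g\in E_\lambda,
\end{equation}
then $\cD=[A,W]$ for a smooth vector field $W$. In words, a perturbation of $A$ which moves no eigenvalue at first order is a change of coordinates.

\begin{proposition}\label{prop:IR}
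Projective spaces and resonant tori are infinitesimally rigid.
\end{proposition}

Now let $Q_t=e^{-tA'}$ be any symmetric semi-group on a probability space $(V,\fm)$, with discrete spectrum $0=\lambda'_0\leq\lambda'_1\leq\cdots$ and orthonormal eigenfunctions $\psi_0=1,\psi_1,\dots$ It may come from a finite or infinite graph, a weighted manifold of any dimension, or a jump process. Put $E'_\lambda:=\mathrm{span}\{\psi_j:\lambda_j=\lambda\}$.

Given $\kappa$, a \emph{frame} is a linear map $U$ on $\cR_\kappa$ with $U1=1$ and $UE_\lambda\subset E'_\lambda$. Its \emph{defect} is
\[
d(U):=\sup\big\{|\fm(Uf\,Ug\,Uh)-\mu(fgh)| : f,g,h\in\cR_\kappa\text{ of norm $1$ in }L^2(\mu)\big\}.
\]
We say that $Q$ is \emph{$(\kappa,B,\delta)$-close} to $M$ if $\|\psi\|_\infty\leq B\|\psi\|_2$ on $\bigoplus_{\lambda\leq\kappa}E'_\lambda$ and some frame has defect at most $\delta$. This holds eventually, for a fixed $B$, along any approximation of $M$ whose measures converge weakly and whose first eigenfunctions converge uniformly. Finally, set
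\[
J(f):=\limsup_{t\to0_+}\frac1{2t}\iint (f(w)-f(v))^4\,\fm(dv)Q_t(v,dw).
\]
For a finite chain with jump rates $q(v,w)$, this is $\frac12\sum\fm(v)q(v,w)(f(w)-f(v))^4$.

\begin{theorem}\label{thm:rigid}
Let $M$ be an infinitesimally rigid normal homogeneous space. There is $\kappa>0$ such that, for every $B$, there exist $N\in\mathbb N$, $\delta>0$ and $C<\infty$ with the following property. If $Q$ is $(\kappa,B,\delta)$-close to $M$ and $\eta:=\max_{j\leq N}|\lambda'_j-\lambda_j|\leq\delta$, then
\begin{equation}\label{barrier}
J(\psi_1)\leq C\eta .
\end{equation}
If $\eta=0$, there is a measure-preserving map $F:V\to M$ such that $Q_t(f\circ F)=(P_tf)\circ F$ for all $t\geq 0$ and $f\in L^2(\mu)$.
\end{theorem}

In particular, no weighted graph close to $M$ has the same first $N$ eigenvalues. The quantity $J(\psi_1)$ plays the role of a mean squared mesh size, so \eqref{barrier} says that no choice of vertices, masses and conductances achieves more than second-order accuracy. This order is sharp: for the nearest-neighbour walk on the triangular grid of mesh $h$, both sides of \eqref{barrier} are of order $h^2$. On the square torus the barrier does not exist, see Section \ref{sec:circle}.

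The theorem also has a purely Riemannian consequence.

\begin{corollary}\label{cor:riem}
Let $(M,\mathsf g)$ be a projective space or a resonant torus. There are $N\in\mathbb N$ and $r>0$ such that every smooth metric $\mathsf g'$ with $e^{-r}\mathsf g\leq \mathsf g'\leq e^r\mathsf g$ and $\lambda_j(\mathsf g')=\lambda_j(\mathsf g)$ for $j\leq N$ is isometric to $\mathsf g$.
\end{corollary}

Local spectral rigidity is known for round, flat and hyperbolic metrics \cite{Tanno,Kuwabara,Shara}. These results use the whole spectrum, and neighbourhoods which control derivatives of the metric. For other symmetric spaces, the results we know restrict the competitors, for instance to homogeneous metrics \cite{GSS,BLP}. To our knowledge, Corollary \ref{cor:riem} is new for every space that it covers. Some closeness assumption is necessary, since in dimension at least $3$ any finite part of the spectrum can be prescribed \cite{CdV}.

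The proof of Theorem \ref{thm:rigid} begins with a quartic identity for eigenfunctions. It is in the tradition of the universal inequalities of \cite{PPW,HS} and of the fourth moment computation of \cite{Ledoux}. Triple products of eigenfunctions are also the unknowns of the spectral bootstrap \cite{BH,KMP}. The new point is that, for an arbitrary symmetric semi-group, the identity bounds the jumps and all high-frequency errors by finitely many triple products. This makes a linearization possible without any regularity. Proposition \ref{prop:IR} for projective spaces rests on the integral geometry of Michel, Tsukamoto, and Gasqui and Goldschmidt.

Our constants $\tau_0,N,\delta,C$ come from a compactness argument and are not effective. We do not determine whether $\tau_c=0$ for spheres of dimension at least $2$, or for a generic metric.

The paper is organized as follows. Section \ref{sec:rigid} proves Theorem \ref{thm:rigid}. Section \ref{sec:cons} contains Proposition \ref{prop:IR}, Theorem \ref{thm:gate} 3) and Corollary \ref{cor:riem}. The gateways of items 1) and 2) are constructed in Section \ref{sec:exist}, and item 4) is proved in Section \ref{sec:gauss}.

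\section{Rigidity among symmetric semi-groups}\label{sec:rigid}

We first set up the notation and state three lemmas. Their proofs, and then that of Theorem \ref{thm:rigid}, occupy the next two subsections.

On $M$, we have $A=-\sum_aX_a^2$, where the $X_a$ are the Killing fields given by an orthonormal basis of the Lie algebra. The space $\cR:=\bigcup_\kappa\cR_\kappa$ consists of the $G$-finite functions, so it is an algebra.

Let $\Phi=(\phi_1,\dots,\phi_n)$ be an orthonormal eigenbasis of $\cR_c$, with $c$ so large that $\Phi:M\to\RR^n$ is an embedding. It is equivariant for an orthogonal representation of $G$, and $\mathcal O:=\Phi(M)$ is an orbit. Since invariant polynomials separate orbits, $\mathcal O$ is a real algebraic set. It has nonsingular points \cite[\S3.3]{BCR}, so by homogeneity all its points are nonsingular. Hence there are polynomials $q_1,\dots,q_s$ vanishing on $\mathcal O$ such that, on each ball,
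\begin{equation}\label{loja}
\dist(z,\mathcal O)^2\leq C\sum_iq_i(z)^2 .
\end{equation}
Choose $\kappa_0\geq c$ such that $\cR_{\kappa_0}$ contains all monomials in $\Phi$ of degree at most $\max_i\deg q_i$, and put $\kappa:=8\kappa_0$.

The $X_a$ extend to linear vector fields on $\RR^n$. Let $\cL$ be minus the sum of their squares, so that $(\cL q)\circ\Phi=A(q\circ\Phi)$. Let $\varpi$ be the nearest-point projection of a tubular neighbourhood of $\mathcal O$ onto $\mathcal O\simeq M$. Let $\zeta$ be a smooth invariant cut-off, supported in this neighbourhood and equal to $1$ near $\mathcal O$. For $f\in C^\infty(M)$, set
\[
\widehat f:=\mu(f)+\zeta\cdot(f\circ\varpi-\mu(f)).
\]
This extension is equivariant and is multiplicative near $\mathcal O$. Therefore
\begin{equation}\label{ext}
\widehat1=1,\qquad \cL\widehat f=\widehat{Af},\qquad |\widehat f\,\widehat g-\widehat{fg}|\leq C\,\dist(\cdot,\mathcal O)^2 .
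\end{equation}

On $V$, let $\cE$ be the Dirichlet form of $Q$, write $\cE(h):=\cE(h,h)$, and let $\|h\|_\cE^2:=\|h\|^2+\cE(h)$, where $\|\cdot\|$ is the $L^2$ norm. We put
\[
\nabla h(v,w):=h(w)-h(v),\qquad [\Gamma]_t:=\frac1{2t}\iint \Gamma(v,w)\,\fm(dv)Q_t(v,dw).
\]
The measure in $[\,\cdot\,]_t$ is symmetric in $(v,w)$, and $\cE(f,h)=\lim_{t\to0}[\nabla f\,\nabla h]_t$. For $\Gamma\geq0$, let $[\Gamma]:=\limsup_{t\to 0}[\Gamma]_t$. Recall that the bounded functions of finite energy form an algebra, which is stable under smooth maps and dense for $\|\cdot\|_\cE$.

Fix $B$. Assume that $N\geq\dim\cR_\kappa$, that $\eta$ is small, and that $U$ is a frame with small defect. Taking $h=1$ in the defect shows that $U$ is almost isometric. It thus maps $E_\lambda$ onto $E'_\lambda$, and for $f\in\cR_\kappa$,
\begin{equation}\label{basic}
\|Uf\|_\infty+\|A'Uf\|_\infty\leq C\|f\|,\qquad \|A'Uf-UAf\|\leq C\eta\|f\| .
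\end{equation}
Here and below, constants depend only on $M$, on $B$, and on the fixed smooth functions on $M$ or $\RR^n$ involved. Define
\[
\ep:=(d(U)^2+\eta)^{1/2},\qquad \Psi:=(U\phi_1,\dots,U\phi_n),\qquad \sigma f:=\widehat f(\Psi).
\]
The map $\Psi$ takes its values in a fixed ball. The first lemma is the key estimate.

\begin{lemma}\label{lem:quartic}
For $f,g\in\cR_{\kappa_0}$, we have
\[
\|Uf\,Ug-U(fg)\|_\cE\leq C\ep\qquad\text{and}\qquad J(Uf)\leq C\ep^2.
\]
Moreover, $\fm(\dist(\Psi,\mathcal O)^2)\leq C\ep^2$.
\end{lemma}

The second lemma is an approximate chain rule. For $q\in C^\infty(\RR^n)$ and $h$ of finite energy, let
\[
R(q,h):=\cE(q(\Psi),h)-\fm\big((\cL q)(\Psi)\,h\big).
\]

\begin{lemma}\end{lemma}
\begin{lemma}\label{lem:chain}
For $p,q\in C^\infty(\RR^n)$ and $h$ of finite energy,
\begin{align}
|R(q,h)|&\leq C\ep\|h\|_\cE,\label{Ra}\\
R(q,p(\Psi))&=\frac12\sum_{i,j}R\big(z_iz_j,(p\,\partial_{ij}q)(\Psi)\big)+O(\ep^2).\label{Rb}
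\end{align}
\end{lemma}

The last lemma is the linearization. Let $\Pi_\lambda$ and $\Pi'_\lambda$ be the orthogonal projections onto $E_\lambda$ and $E'_\lambda$. For $f\in E_\lambda$, put $\theta_f:=\sigma f-\Pi'_\lambda\sigma f$.

\begin{lemma}\label{lem:lin}
Consider a sequence of semi-groups and frames as above, with $B$ fixed, $N\to\infty$ and $0<\ep\to0$. Then the law of $\Psi$ converges to the image of $\mu$ by $\Phi$, and $\|\theta_f\|_\cE=O(\ep)$ for each eigenfunction $f$.

If $M$ is infinitesimally rigid, then for any $\kappa_1$ there are a subsequence and a smooth vector field $W$ such that
\begin{equation}\label{lin}
\forall\, f,g\in\cR_{\kappa_1},\qquad R(\widehat f,\sigma g)=\ep\,\mu\big(g\,[A,W]f\big)+o(\ep).
\end{equation}
\end{lemma}

\subsection{Proof of the lemmas}

\subsubsection{Proof of Lemma \ref{lem:quartic}}

Let $\Theta$ be a column vector listing an orthonormal eigenbasis of $\cR_{\kappa_0}$. Then $X_a\Theta=\sX_a\Theta$ with skew-symmetric matrices $\sX_a$, and $\sC:=-\sum_a\sX_a^2$ is the diagonal matrix of eigenvalues. On symmetric matrices, with the Hilbert--Schmidt product, consider the symmetric operator
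\[
\sK Y:=-\sum_a[\sX_a,[\sX_a,Y]]=\sC Y+Y\sC+2\sum_a\sX_aY\sX_a .
\]
Since $\langle Y,\sK Y\rangle=\sum_a|\sX_aY-Y\sX_a|^2$, we have $0\leq\sK\leq4\kappa_0$. Also $A(\Theta\Theta^{\mathsf T})=\sK(\Theta\Theta^{\mathsf T})$, so the entries of $\Theta\Theta^{\mathsf T}$ belong to $\cR_{4\kappa_0}$. Finally, $z\cdot\sX_az=0$ gives, for \emph{every} vector $z$,
\begin{equation}\label{casimir}
\langle zz^{\mathsf T},\sK(zz^{\mathsf T})\rangle=2|z|^2\,z\cdot\sC z .
\end{equation}

Put $\Xi:=U\Theta$, $\rho:=|\Xi|^2$ and $Y:=\Xi\Xi^{\mathsf T}$. For a pair $(v,w)$, let $m:=(\Xi(v)+\Xi(w))/2$ and $e:=\nabla\Xi$. Then
\[
\nabla Y=me^{\mathsf T}+em^{\mathsf T},\qquad \nabla\rho=2m\cdot e,\qquad \nabla(\rho\,\Xi)=\big(|m|^2+\tfrac14|e|^2\big)e+2(m\cdot e)m ,
\]
whence
\[
|e|^4+(\nabla\rho)^2+2|\nabla Y|^2=4\,\nabla(\rho\,\Xi)\cdot e .
\]
Apply $[\,\cdot\,]_t$ and let $t\to0$. Summing energies over the entries, and using \eqref{basic} and \eqref{casimir}, we obtain
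\begin{equation}\label{key}
\big[|\nabla\Xi|^4\big]+\cE(\rho)+2\cE(Y)=4\,\fm(\rho\,\Xi\cdot A'\Xi)=2\,\fm\big(\langle Y,\sK Y\rangle\big)+O(\eta).
\end{equation}

Write $Y=Y_0+D$ with $Y_0:=U(\Theta\Theta^{\mathsf T})$. By \eqref{basic}, $\|A'Y_0-\sK Y_0\|=O(\eta)$. Hence the quadratic form $\cE(\cdot)-\fm(\langle\cdot,\sK\,\cdot\rangle)$ takes the same value at $Y$ and at $D$, up to $O(\eta)$. Then \eqref{key} gives
\begin{equation}\label{key2}
\big[|\nabla\Xi|^4\big]+2\cE(D)\leq 8\kappa_0\|D\|^2+C\eta .
\end{equation}
For $h\in\cR_\kappa$, the entries of
\[
\fm(D\,Uh)=\fm(\Xi\Xi^{\mathsf T}\,Uh)-\fm\big(U(\Theta\Theta^{\mathsf T})\,Uh\,U1\big)
\]
are $O(d(U)\|h\|)$. So the projection of $D$ onto $U\cR_\kappa$ has norm $O(d(U))$. On the orthogonal complement, $A'\geq\kappa=8\kappa_0$ when $\eta$ is small. Therefore
\[
8\kappa_0\|D\|^2\leq\cE(D)+Cd(U)^2 .
\]
Together with \eqref{key2}, this yields $[|\nabla\Xi|^4]+\|D\|_\cE^2\leq C\ep^2$, which contains the first two assertions.

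By induction on the degree, $\|\Psi^\alpha-U(\Phi^\alpha)\|\leq C\ep$ for the monomials of degree at most $\max_i\deg q_i$. Since $q_i\circ\Phi=0$, we get $\|q_i(\Psi)\|\leq C\ep$, and \eqref{loja} gives the last assertion.
\wwtbp

\subsubsection{Proof of Lemma \ref{lem:chain}}

By density we may take $h$ bounded. We begin with a Caccioppoli inequality. Let $f$ be a coordinate of $\Psi$, and let a bar denote the average of the values at $v$ and $w$. By symmetry,
\[
I_t:=[h(v)^2(\nabla f)^2]_t=\big[\overline{h^2}\,(\nabla f)^2\big]_t .
\]
Since $\nabla(h^2f)=\overline{h^2}\,\nabla f+2\bar f\,\bar h\,\nabla h$ and $\bar h^2\leq\overline{h^2}$, we have
\[
I_t\leq[\nabla(h^2f)\nabla f]_t+2\|f\|_\infty[(\nabla h)^2]_t^{1/2}I_t^{1/2}.
\]
The first term tends to $\fm(h^2fA'f)\leq C\|h\|^2$. Consequently,
\begin{equation}\label{cacc}
\big[h(v)^2|\nabla\Psi|^2\big]\leq C\|h\|_\cE^2,\qquad\text{and thus}\qquad \|h\,p(\Psi)\|_\cE\leq C\|h\|_\cE .
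\end{equation}

Let $T(z,z')$ be the remainder of the second-order Taylor expansion of $q(z')$ at $z$. Put $g_i:=\partial_iq-\sum_jz_j\partial_{ij}q$. With $z=\Psi(v)$ and $z'=\Psi(w)$, the expansion reads
\[
\nabla(q(\Psi))=\sum_ig_i(z)\nabla\Psi_i+\frac12\sum_{i,j}\partial_{ij}q(z)\,\nabla(\Psi_i\Psi_j)+T(z,z').
\]
As $\cL$ has order two and $\cL1=0$, we also have
\[
\cL q=\sum_ig_i\,\cL z_i+\frac12\sum_{i,j}\partial_{ij}q\,\cL(z_iz_j).
\]
Multiply the first identity by $h(v)$, and use that $2[u(v)\nabla f]_t\to-\cE(u,f)$. We get
\begin{equation}\label{chain}
R(q,h)=\sum_iR\big(z_i,h\,g_i(\Psi)\big)+\frac12\sum_{i,j}R\big(z_iz_j,h\,\partial_{ij}q(\Psi)\big)-\lim_{t\to0}2[h(v)T(z,z')]_t .
\end{equation}

By \eqref{basic}, $|R(z_i,h)|\leq C\eta\|h\|$. Next, $\cL(z_iz_j)$ is a quadratic form in $z$ whose value at $\Phi$ is $A(\phi_i\phi_j)$. Lemma \ref{lem:quartic} and \eqref{basic} therefore give $|R(z_iz_j,h)|\leq C\ep\|h\|_\cE$.

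For the last term of \eqref{chain}, symmetry gives
\[
2[h(v)T(z,z')]_t=\big[h(v)\big(T(z,z')+T(z',z)\big)+\nabla h\;T(z',z)\big]_t .
\]
We have $|T(z',z)|\leq C|z'-z|^3$. The cubic terms cancel in the sum, so $|T(z,z')+T(z',z)|\leq C|z'-z|^4$. The last term of \eqref{chain} is thus bounded by
\begin{equation}\label{rem}
C\big[\,|h(v)|\,|\nabla\Psi|^4+|\nabla h|\,|\nabla\Psi|^3\big].
\end{equation}
Recall that $\nabla\Psi$ is bounded and that $[|\nabla\Psi|^4]\leq C\ep^2$. The Cauchy--Schwarz inequality and \eqref{cacc} bound \eqref{rem} by $C\ep\|h\|_\cE$. Using \eqref{cacc} again in the two sums of \eqref{chain}, we obtain \eqref{Ra}.

If $h=p(\Psi)$, then $|h|\leq C$ and $|\nabla h|\leq C|\nabla\Psi|$, so \eqref{rem} is $O(\ep^2)$. Since $\eta\leq\ep^2$, \eqref{Rb} follows.
\wwtbp

\subsubsection{Proof of Lemma \ref{lem:lin}}

By Lemma \ref{lem:quartic}, every limit point of the laws of $\Psi$ is carried by $\mathcal O$. For $f\in E_\lambda$, we have $\lambda\fm(\sigma f)=-R(\widehat f,1)\to0$. So the limit is the image of $\mu$. By \eqref{Ra}, for every smooth $p$,
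\begin{equation}\label{H1}
\|p(\Psi)\|_\cE^2=\fm\big((p^2+p\,\cL p)(\Psi)\big)+O(\ep)\longrightarrow\|p\circ\Phi\|^2_{H^1(M)} .
\end{equation}

Fix $f\in E_\lambda$. By \eqref{ext},
\[
R(\widehat f,h)=\cE(\sigma f,h)-\lambda\,\fm(\sigma f\,h).
\]
As $N\to\infty$ and $\eta\to0$, we eventually have $|\lambda'_j-\lambda|\geq c_\lambda(1+\lambda'_j)$ for all $j$ with $\lambda_j\neq\lambda$, where $c_\lambda>0$. Taking $h=\mathrm{sign}(A'-\lambda)\theta_f$ in \eqref{Ra} gives $\|\theta_f\|_\cE=O(\ep)$. If also $g\in E_\lambda$, splitting $\sigma f$ and $\sigma g$ along $E'_\lambda$ and its complement gives
\begin{equation}\label{block}
R(\widehat f,\sigma g)=O(\eta)+O(\|\theta_f\|_\cE\|\theta_g\|_\cE)=O(\ep^2).
\end{equation}

The linear forms $p\mapsto\ep^{-1}R(z_iz_j,p(\Psi))$ are bounded by $C\|p(\Psi)\|_\cE$, hence by a multiple of the $C^1$ norm of $p$ on a fixed ball. They converge along a subsequence. By \eqref{H1}, the limits are bounded by $C\|p\circ\Phi\|_{H^1(M)}$. They are therefore given by distributions $r_{ij}$ on $M$, applied to $p\circ\Phi$. By \eqref{Rb},
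\[
\ep^{-1}R(\widehat f,\sigma g)\longrightarrow\cD(f,g):=\frac12\sum_{i,j}r_{ij}\big(g\cdot(\partial_{ij}\widehat f)\circ\Phi\big).
\]
Since $\widehat f=f\circ\varpi$ near $\mathcal O$, this is the bilinear form of a differential operator on $M$ of order at most $2$, with distributional coefficients. It annihilates constants, and by \eqref{block} it satisfies \eqref{IR}.

For a smooth function $\chi$ on $G$, let
\[
\cD_\chi(f,g):=\int_G\chi(\gamma)\,\cD(f\circ\gamma,g\circ\gamma)\,d\gamma .
\]
This operator still satisfies \eqref{IR}, and its coefficients are smooth because $G$ acts transitively. So it equals $[A,W_\chi]$ for a smooth vector field $W_\chi$. The restrictions to $\cR_{\kappa_1}\times\cR_{\kappa_1}$ of the forms $\mu(g[A,W]f)$ make up a finite-dimensional, hence closed, vector space. Letting $\chi$ tend to the Dirac mass at the identity shows that the restriction of $\cD$ belongs to it. This is \eqref{lin}.
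\wwtbp

\subsection{End of proof of Theorem \ref{thm:rigid}}

Let $d_*$ be the least defect of a frame. It is attained, since the frames of defect at most $1$ form a compact set. We claim that, for suitable $N,\delta,C$,
\begin{equation}\label{claim}
d_*^2\leq C\eta .
\end{equation}
Otherwise, there is a sequence of semi-groups with $N\to\infty$, $0<d_*\to0$ and $\eta=o(d_*^2)$. Choose optimal frames $U$, so that $\ep\sim d_*$. We shall construct frames of defect $o(\ep)$, which is a contradiction.

Take $\kappa_1$ such that $\cR_{\kappa_1}$ contains the products of three elements of $\cR_\kappa$, and apply Lemma \ref{lem:lin}. Let $f\in E_\lambda$ and $g\in E_\nu$ with $\lambda,\nu\leq\kappa_1$. If $\nu=\lambda$, then $\fm(\theta_f\,\sigma g)=\fm(\theta_f\theta_g)=O(\ep^2)$. If $\nu\neq\lambda$, then \eqref{Ra} and the bounds on $\theta_f,\theta_g$ give
\begin{align*}
R(\widehat f,\sigma g)&=R(\widehat f,\Pi'_\nu\sigma g)+O(\ep^2)\\
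&=(\nu-\lambda)\,\fm(\theta_f\,\Pi'_\nu\sigma g)+O(\ep^2)=(\nu-\lambda)\,\fm(\theta_f\,\sigma g)+O(\ep^2),
\end{align*}
while $\mu(g[A,W]f)=(\nu-\lambda)\mu(g\,Wf)$. In both cases, we get
\[
\fm(\theta_f\,\sigma g)=\ep\,\mu\big(g\,(Wf-\Pi_\lambda Wf)\big)+o(\ep).
\]

Define $U'$ linearly on $\cR_{\kappa_1}$ by
\[
U'f:=\Pi'_\lambda\sigma(f-\ep\,\Pi_\lambda Wf),\qquad f\in E_\lambda .
\]
Its restriction to $\cR_\kappa$ is a frame. Put $\vartheta_f:=\sigma f-U'f$. For $f\in E_\lambda$, we have $\vartheta_f=\theta_f+\ep\,\sigma(\Pi_\lambda Wf)+O(\ep^2)$ in $L^2$. Using the convergence of the law of $\Psi$, we deduce that for all $f,g\in\cR_{\kappa_1}$,
\begin{equation}\label{vart}
\|\vartheta_f\|=O(\ep),\qquad \fm(\vartheta_f\,\sigma g)=\ep\,\mu(g\,Wf)+o(\ep).
\end{equation}
Since $\fm(U'f)=\mu(f)$, the choice $g=1$ gives
\begin{equation}\label{mean}
\fm(\sigma f)=\mu(f)+\ep\,\mu(Wf)+o(\ep).
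\end{equation}

Now let $f,g,h\in\cR_\kappa$. The functions $\vartheta_f,\vartheta_g,\vartheta_h$ are uniformly bounded, by the assumption involving $B$. By \eqref{ext} and Lemma \ref{lem:quartic}, the map $\sigma$ is multiplicative up to errors of order $\ep^2$ in $L^1(\fm)$. Expanding the product, we find
\begin{align*}
\fm(U'f\,U'g\,U'h)={}&\fm(\sigma(fgh))-\fm(\vartheta_f\,\sigma(gh))-\fm(\vartheta_g\,\sigma(fh))\\
&-\fm(\vartheta_h\,\sigma(fg))+O(\ep^2).
\end{align*}
By \eqref{vart} and \eqref{mean}, the right-hand side equals
\[
\mu(fgh)+\ep\,\mu\big(W(fgh)-gh\,Wf-fh\,Wg-fg\,Wh\big)+o(\ep).
\]
The middle term vanishes by the Leibniz rule. Thus $d(U')=o(\ep)$, and \eqref{claim} is proved.

For an optimal frame we now have $\ep^2\leq C\eta$. Since $\psi_1=Uf$ for some $f\in E_{\lambda_1}$ of bounded norm, Lemma \ref{lem:quartic} gives \eqref{barrier}.

If $\eta=0$, then $\ep=0$, so $\Psi\in\mathcal O$ almost everywhere. Put $F:=\Phi^{-1}\circ\Psi$, so that $\sigma f=f\circ F$. By \eqref{Ra}, $A'(f\circ F)=\lambda\,f\circ F$ for every $\lambda$ and every $f\in E_\lambda$. In particular $\fm(f\circ F)=0$ when $\lambda>0$, so $F$ maps $\fm$ to $\mu$. The intertwining follows by density.
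\wwtbp

\section{Some consequences of the rigidity theorem}\label{sec:cons}

\subsection{Proof of Proposition \ref{prop:IR}}

Flat tori and projective spaces are normal homogeneous. Let $\cD$ satisfy \eqref{IR}.

\subsubsection{Resonant tori}

Let $e_k(x):=e^{ik\cdot x}$, $k\in\Gamma$, be the characters, where $\Gamma$ is even with odd determinant. We first check that for each $m\in\Gamma\setminus\{0\}$, the hyperplane
\[
H_m:=\{k:|k-m|=|k|\}=\{k:k\cdot m=|m|^2/2\}
\]
meets $\Gamma$. It suffices to treat a primitive $m$. Write $m\cdot\Gamma=b\ZZ$ with $b\geq1$. The vector $m/b$ lies in the dual lattice and has order $b$ modulo $\Gamma$. Hence $b$ divides the determinant and is odd. As $b$ divides the even number $|m|^2$, it divides $|m|^2/2$, as wanted.

Since $\Gamma$ is integral, $\Gamma\cap H_m$ is then a coset of a lattice of rank $d-1$. A polynomial vanishing on it vanishes on all of $H_m$.

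Write $\cD e_k=\sum_mp_m(k)e_{k-m}$. The $p_m$ are polynomials of degree at most $2$, with $p_m(0)=0$ and with coefficients decreasing rapidly in $m$. Condition \eqref{IR} says that $p_0=0$ and that $p_m$ vanishes on $\Gamma\cap H_m$. Hence, for $m\neq0$,
\[
p_m(k)=(|k-m|^2-|k|^2)\,\ell_m(k),
\]
where $\ell_m$ is the linear part of $p_m$ divided by $|m|^2$. The formula $We_k:=\sum_{m\neq0}\ell_m(k)e_{k-m}$ defines a smooth vector field with $\cD=[A,W]$. Its real part has the same property.

\subsubsection{Projective spaces}

We use two known results.
\begin{enumerate}[(a)]
\item On a compact symmetric space of rank one, the uniform measure on any closed orbit of the geodesic flow is a quantum limit of eigenfunctions \cite{Macia}. Hence, if a differential operator satisfies $\mu(\bar f\,\cD f)=0$ for all complex eigenfunctions $f$, its principal symbol has zero integral along every closed geodesic.
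\item On a projective space, a symmetric $2$-tensor with zero integral along every closed geodesic is a Lie derivative of the metric \cite{Michel,Tsukamoto}. A $1$-form with this property is exact, and a function with this property is zero. See \cite[Chapters II and III]{GG} for all three statements.
\end{enumerate}
By (a) and (b), there is a vector field $W$ such that $Z:=\cD-[A,W]$ has order at most $1$. The operator $Z$ satisfies \eqref{IR}, so it is a vector field. Applying (a) and (b) again, $Z=\mathrm{grad}\,u$ for a smooth function $u$. For every complex eigenfunction $f$, we then have
\[
0=2\,\mathrm{Re}\,\mu(\bar f\,Zf)=\mu(Z|f|^2)=\mu(|f|^2Au).
\]
A third application gives $Au=0$, so $Z=0$.
\wwtbp

\subsection{Proof of Theorem \ref{thm:gate} 3)}

Assume \eqref{gate}. Since the kernels are Markovian and adjoint, $\fm$ is a probability measure. The operators $\Lambda$ and $\Lambda^*$ are injective, and $\Lambda^*P_t=Q_t\Lambda^*$. If $(\phi_j)$ is an orthonormal eigenbasis of $A$, the functions $e^{\tau\lambda_j/2}\Lambda^*\phi_j$ thus form an orthonormal eigenbasis of $A'$, with the same eigenvalues. So $\eta=0$ for every $N$.

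The restriction $U$ of $\Lambda^*$ to $\cR_\kappa$ is a frame, and it satisfies
\[
\|Uf\|_\infty\leq\|f\|_\infty,\qquad \|Uf\|^2\geq e^{-\tau\kappa}\|f\|^2 .
\]
This provides a constant $B$ valid for all $\tau\leq1$. Under the law $\fm(dv)\Lambda^*(v,dx)$, the variable $Uf(v)$ is the conditional expectation of $f(x)$, so
\[
\mathbb E\big[(f(x)-Uf(v))^2\big]=\|f\|^2-\|Uf\|^2\leq\tau\kappa\|f\|^2 .
\]
It follows that $d(U)\leq C\sqrt\tau$.

For small $\tau$, Proposition \ref{prop:IR} and Theorem \ref{thm:rigid} provide the map $F$. The isometry $f\mapsto f\circ F$ is onto, because the multiplicities agree. Hence $Q$ is isomorphic to $P$. As $\mu$ has no atom, $V$ cannot be countable.
\wwtbp

\subsection{Proof of Corollary \ref{cor:riem}}

Let $Q$ be the heat semi-group of $\mathsf g'$, with $\fm$ its normalized volume. For $r\leq1$, the metrics $\mathsf g'$ satisfy a uniform Nash inequality. So $Q_1$ is uniformly bounded from $L^2$ to $L^\infty$ \cite[Chapter 2]{Davies}. By the min-max principle, each $\lambda'_j$ tends to $\lambda_j$ as $r\to0$. These two facts provide $B$.

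For $f\in E_\lambda$, we have $|\cE(f,h)-\lambda\fm(fh)|\leq Cr\|h\|_\cE$. As in the proof of Lemma \ref{lem:lin}, this implies $\|f-\Pi'_\lambda f\|\leq Cr$ for small $r$. The frame defined by $Uf:=\Pi'_\lambda f$ therefore has defect $O(r)$, and Theorem \ref{thm:rigid} applies with $\eta=0$.

The coordinates of $\Phi\circ F$ are eigenfunctions, so $F$ has a smooth version. Applying $A'(f\circ F)=(Af)\circ F$ to $f$ and $f^2$ gives
\[
|d(f\circ F)|^2_{\mathsf g'}=|df|^2_{\mathsf g}\circ F,\qquad f\in\cR .
\]
As the dimensions agree, $F$ is a local isometry, hence a Riemannian covering. Its degree is the ratio of the volumes, which is less than $2$ for small $r$. So $F$ is an isometry.
\wwtbp

\section{Construction of gateways}\label{sec:exist}

\subsection{Completing a finite chain}

Let $M$ be a closed connected manifold of dimension $d$, with orthonormal eigenfunctions $\phi_0=1,\phi_1,\dots$ Recall that $\lambda_j$ is of order $j^{2/d}$ and that $\|\phi_j\|_\infty$ grows at most polynomially. The next lemma is a version of a construction of Soules \cite{Soules}.

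\begin{lemma}\label{lem:soules}
Let $L$ be a Markov generator on a set $V_0$ of $n$ points, reversible for a probability measure $\fm_0$ of full support. Assume that $-L$ has eigenvalues $\lambda_0,\dots,\lambda_{n-1}$, with orthonormal eigenfunctions $\psi_0=1,\dots,\psi_{n-1}$.

One can split one point of $V_0$ into countably many, obtaining a space $(V,\fm)$, and complete these functions into an orthonormal basis $(\psi_j)_{j\geq0}$ of $\ell^2(\fm)$, in such a way that:
\begin{enumerate}[(i)]
\item $\|\psi_j\|_\infty\leq(j+1)^2$ for $j\geq n$;
\item $Q_t\psi_j:=e^{-t\lambda_j}\psi_j$ defines the semi-group of an irreducible, reversible and non-explosive chain.
\end{enumerate}
\end{lemma}

\textbf{Proof.} Choose $o\in V_0$ with $\fm_0(o)\geq1/n$, and replace it by points $o_n,o_{n+1},\dots$ Give the set $T_j:=\{o_i:i\geq j\}$ the mass $\fm_0(o)(n/j)^3$. For $j\geq n$, let $\psi_j$ be a centered unit vector supported by $T_j$ and constant on $T_{j+1}$. Both $\{o_j\}$ and $T_{j+1}$ have mass at least $(j+1)^{-4}$, which gives (i).

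For $j\geq n-1$, the projection $\mathbb E_j$ onto $\mathrm{span}(\psi_0,\dots,\psi_j)$ is the conditional expectation that averages over $T_{j+1}$. Hence the $\psi_j$ form a basis. Evaluating on this basis, we check that
\[
Q_t=(e^{tL}-e^{-t\lambda_n}I)\,\mathbb E_{n-1}+\sum_{j\geq n}(e^{-t\lambda_j}-e^{-t\lambda_{j+1}})\,\mathbb E_j .
\]
The diagonal entries of $e^{tL}$ are at least $e^{-t\lambda_{n-1}}$, so all terms are non-negative. Thus $Q$ is a symmetric Markov semi-group. It is irreducible because $\lambda_1>0$.

Each indicator of a point is a finite combination of the $\psi_j$. So the rate matrix is conservative, and the jump rate at $o_j$ is at most $\lambda_j$. Since $\sum_j\fm(o_j)\lambda_j<\infty$, the jump chain is positive recurrent, and there is no explosion.
\wwtbp

Given such a chain, consider the uniformly convergent series
\begin{equation}\label{kernel}
k(x,v):=\sum_{j\geq0}e^{-\tau\lambda_j/2}\phi_j(x)\psi_j(v).
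\end{equation}
If $k\geq0$, then $\Lambda(x,v):=k(x,v)\fm(v)$ and $\Lambda^*(v,dx):=k(x,v)\mu(dx)$ are adjoint Markov kernels. They satisfy \eqref{gate}, as one sees on the two bases.

\subsection{Proof of Theorem \ref{thm:gate} 1)}

Apply Lemma \ref{lem:soules} with $n=1$. Then
\[
k\geq1-\sum_{j\geq1}e^{-\tau\lambda_j/2}(j+1)^2\|\phi_j\|_\infty,
\]
which is positive for large $\tau$. This way of obtaining positivity, by damping the non-constant modes, is that of \cite{Miclo1}.
\wwtbp

\subsection{Proof of Theorem \ref{thm:gate} 2)}\label{sec:circle}

Gateways with the same warm-up time tensorize. By scaling, it is enough to treat $M=\RR/2\pi\ZZ$. We construct walks on cycles which have exactly the first eigenvalues of the circle, and we show that they converge to it.

We use the inverse spectral theorem for periodic Jacobi matrices \cite{vM,Ferguson}. Let $\chi$ be a real polynomial with leading term $(-\lambda)^n$, $n\geq3$, and let $\beta>0$. Assume that $\chi$ and $\chi+4\beta$ have only real roots. Then $\chi(\lambda)=\det(\mathsf J-\lambda)$ for a real symmetric matrix $\mathsf J$ whose off-diagonal entries are $-b_v<0$ on the edges $\{v,v+1\}$ of the $n$-cycle and zero elsewhere, with $\prod_vb_v=\beta$.

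Take $n=2K+1$ and
\[
\chi(\lambda):=-\lambda\prod_{k=1}^K(k^2-\lambda)^2,\qquad \beta:=\frac{(K!)^4}{4\pi^2}.
\]
By Euler's product for the sine, $\chi/\beta<-4\sin^2(\pi\sqrt\lambda)=-4$ at $\lambda=(j-\frac12)^2$, for $1\leq j\leq K$. Moreover $\chi$ vanishes at $0,1,\dots,K^2$ and tends to $-\infty$ at $+\infty$. So $\chi+4\beta$ changes sign $2K+1$ times, and the theorem applies.

Let $u$ be the positive unit vector in the kernel of $\mathsf J$. The walk with masses $\fm_0(v):=u_v^2$ and conductances $c_v:=b_vu_vu_{v+1}$ has a generator $L$ conjugate to $-\mathsf J$. The eigenvalues of $-L$ are thus $k^2$, $|k|\leq K$. By the matrix-tree theorem, the product of the non-zero ones is
\[
(K!)^4=\frac{\prod_vc_v}{\prod_v\fm_0(v)}\sum_v\frac1{c_v}=\beta\sum_v\frac1{c_v}.
\]
Hence $\sum_v1/c_v=4\pi^2$, and we can place the vertices on the circle with $x_{v+1}-x_v=1/(2\pi c_v)$. If functions are extended piecewise linearly, the Dirichlet form of the walk becomes $\mu(f'^2)$.

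The effective resistance between two vertices separated by an arc of length $s$ is
\[
s(2\pi-s)=4\sum_{k\geq1}\frac{1-\cos ks}{k^2}.
\]
It also equals $\sum_{1\leq j<n}(\psi_j(v)-\psi_j(w))^2/\lambda_j$. Integrating both expressions against $\fm_0\otimes\fm_0$, we obtain
\[
\sum_{k\geq1}\frac{|\fm_0(e^{ikx})|^2}{k^2}=\sum_{k>K}\frac1{k^2}.
\]
Therefore $\fm_0$ converges weakly to $\mu$ as $K\to\infty$.

For $1\leq j<n$, the function $\psi_j$ changes sign and satisfies $\mu(\psi_j'^2)=\lambda_j$. So $\|\psi_j\|_\infty\leq2\pi\sqrt{\lambda_j}$, and along a subsequence each $\psi_j$ converges uniformly to a function $\phi_j$. For smooth $f$, we have $\mu(\psi_j'f')=\lambda_j\fm_0(\psi_jf)$. Passing to the limit shows that $(\phi_j)$ is an orthonormal eigenbasis of the circle.

Now apply Lemma \ref{lem:soules}, giving the new points the position of $o$, and use this basis in \eqref{kernel}. We have $\|\psi_j\|_\infty\leq2\pi(j+1)^2$ for all $j$ and $K$. By dominated convergence,
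\[
\sup_{x,v}|k(x,v)-p_{\tau/2}(x,x_v)|\longrightarrow0,
\]
where $p_{\tau/2}$ is the heat kernel with respect to $\mu$. As this kernel is bounded below by a positive constant, $k>0$ for large $K$ in the subsequence.
\wwtbp

Products of the finite walks above converge to the square torus. For any given $N$, they eventually have $\eta=0$, while $J(\psi_1)>0$. So infinitesimal rigidity cannot be removed from Theorem \ref{thm:rigid}.

\section{Gaussian semi-groups: proof of Theorem \ref{thm:gate} 4)}\label{sec:gauss}

Only the relation $\Lambda\Lambda^*=P_\tau$ will be used. We rely on the lemma behind Hardy's uncertainty principle \cite{Hardy}, \cite[\S3.2]{DM}: if an entire function $g$ satisfies $|g(\xi)|\leq Ce^{\alpha|\xi|^2}$ on $\mathbb C$ and $|g(\xi)|\leq Ce^{-\alpha\xi^2}$ on $\RR$, with $\alpha>0$, then it is a multiple of $e^{-\alpha\xi^2}$.

Let $\mu$ be the Lebesgue measure in the Brownian case, and the invariant Gaussian measure in the Ornstein--Uhlenbeck case. In both cases, the density of $P_{\tau/2}$ with respect to $\mu$ has the form
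\[
p_{\tau/2}(x,y)=c\,e^{-a|x|^2+b\,x\cdot y-a|y|^2},\qquad a,b,c>0 .
\]
Consequently, $p_\tau(x,y)=c^2e^{-a|x|^2-a|y|^2}S(x+y)$, where for some $\gamma>0$,
\[
S(u):=\int e^{b\,u\cdot y-2a|y|^2}\mu(dy)=S(0)\,e^{\gamma|u|^2}.
\]

Suppose that $V$ is countable, and let $f_v:=\Lambda\mathbf 1_v/\sqrt{\fm(v)}\geq0$ for the points of positive mass. The kernel of $\Lambda\Lambda^*$ is $\sum_vf_v(x)f_v(y)$. So some $f=f_v$ is non-zero, and $f(x)f(y)\leq p_\tau(x,y)$.

The range of $\Lambda$ is that of $(\Lambda\Lambda^*)^{1/2}=P_{\tau/2}$. Hence $f=P_{\tau/2}h$ with $h\in L^2(\mu)$. In other words, $f(x)=c\,e^{-a|x|^2}\Upsilon(x)$, with the entire function
\[
\Upsilon(z):=\int e^{b\,z\cdot y-a|y|^2}h(y)\,\mu(dy),\qquad z\in\mathbb C^d .
\]
By continuity and by the Cauchy--Schwarz inequality,
\[
0\leq\Upsilon(x)\Upsilon(y)\leq S(x+y)\quad(x,y\in\RR^d),\qquad |\Upsilon(z)|^2\leq\|h\|^2S(2\,\mathrm{Re}\,z).
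\]

Fix $x\in\RR^d$ and a unit vector $w$, and put $H(\xi):=\Upsilon(x+\xi w)\Upsilon(x-\xi w)$. The first inequality shows that $H$ is bounded on $\RR$. The second gives $|H(\xi)|\leq Ce^{4\gamma(\mathrm{Re}\,\xi)^2}$. Hardy's lemma, applied to $H(\xi)e^{-4\gamma\xi^2}$, shows that $H$ is constant.

By the Riemann--Lebesgue lemma, $H(it)\to0$ as $t\to\infty$. Thus $\Upsilon(x)^2=H(0)=0$ for every $x$, which contradicts $f\neq0$.
\wwtbp

\end{document}
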